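\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Bop}{\mathcal B}
\newcommand{\N}{\mathbb N}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Short proofs of primariness and primary factorisation]
{Short Proofs of Primariness and Primary Factorisation for Uncountable Sums}
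\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Acuaviva and Kania
that transfer primariness, the primary factorisation property (PFP) and their
uniform versions to uncountable direct sums. Both theorems are derived from one
diagonalisation, read off from the directed graph of non-zero matrix entries of
an operator. The strongly connected components of this graph replace the
transfinite block decomposition of the original proof. The required case of
Hajnal's free set theorem is proved in a few lines, for regular and singular
cardinals at once. Finally, we give a direct proof of the uniform PFP of
$\Bop(\ell_p)$, $1<p<\infty$, with constant $2+\varepsilon$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Banach space $X$ is called \emph{primary} when every decomposition
$X=X_1\oplus X_2$ has a summand isomorphic to $X$. It has the \emph{primary
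factorisation property} (PFP) when, given any operator $T$ on $X$, at least one
of $T$ and $\Id-T$ factors the identity. If the cost of the factorisation can
be bounded independently of $T$, one speaks of the \emph{uniform} PFP (UPFP).

Acuaviva and Kania \cite[Theorems~4.1 and~4.3]{AK} proved that these properties
pass to uncountable direct sums of suitably small spaces. Their proof of
primariness partitions the index set into countable blocks by a transfinite
recursion, with a closing-off argument at each stage, so that a given
projection becomes block triangular. The off-diagonal blocks are then removed,
either by quoting Hajnal's free set theorem \cite{Hajnal} or by a second
recursion. A separate diagonalisation is used for the PFP. Acuaviva
\cite{Acuaviva} has since obtained transfer theorems for countable sums, and
the UPFP of $\ell_1(\Gamma,L_1[0,1])$ for all $\Gamma$. The latter result uses
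the particular structure of $L_1[0,1]$, and it too appeals to a free set
theorem.

Our purpose is to prove the two transfer theorems of \cite{AK}, in full, by
simpler means. We draw an arrow from one coordinate to another whenever the
corresponding matrix entry of the operator is non-zero, and make two
observations.

The first is that the blocks need not be constructed. The compression of a
projection to a strongly connected component of its graph is automatically a
projection. Both theorems therefore reduce to finding a large set of
coordinates, no two of which are joined by a directed path.

The second is that such a set is easy to find. If all in-degrees and
out-degrees are countable, we take one point from each connected component.
In the one-sided case we give a short direct argument with maximal free
transversals, in which cofinality plays no part. Thus Hajnal's theorem is not
needed as an outside input, even for singular cardinals.

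This is carried out in Section~\ref{sec:sums}. The countability of the degrees
and the gluing of coordinatewise factorisations follow \cite{AK}, and we
include their proofs. Beyond elementary facts, we use only the Schur property
of $\ell_1(\Gamma)$ and Pe{\l}czy\'nski's decomposition method, whose proof is
recalled in Appendix~\ref{app}.

Section~\ref{sec:Blp}, which is independent of Section~\ref{sec:sums}, treats
another principal result of \cite{AK}, the UPFP of $\Bop(\ell_p)$. There a
single choice of blocks replaces the Ramsey and Hilbert--Schmidt averaging
arguments, and gives every constant greater than $2$.

\section{Preliminaries}

\subsection{Basic notation and primariness}

Banach spaces are non-zero and may be real or complex. Operators are bounded
and linear, and $\Bop(X)$ is the space of operators on $X$. The notation
$X\simeq_C Y$ means that some isomorphism $S\colon X\to Y$ satisfies
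$\norm S\norm{S^{-1}}\le C$. A space is \emph{WCG} if it is the closed linear
span of a weakly compact set. A subset of $X^*$ is \emph{total} if it separates
the points of $X$.

\begin{definition}\label{def:unif}
A space $X$ is \emph{uniformly primary} if there is an increasing function
$C\colon[1,\infty)\to[1,\infty)$ such that, whenever $t\ge1$ and $P$ is a
projection on $X$ with $\norm P\le t$, we have $PX\simeq_{C(t)}X$ or
$(\Id-P)X\simeq_{C(t)}X$.
\end{definition}

We use the decomposition method in the following form.

\begin{theorem}[Pe{\l}czy\'nski \cite{Pelczynski}]\label{thm:pel}
Let $Z$ be isometric to $c_0(\N,Z)$, or to $\ell_p(\N,Z)$ for some
$1\le p<\infty$. Let $P$ be a projection on $Z$ with $\norm P\le L$, and
suppose that $UPV=\Id$, where $U,V\in\Bop(Z)$ and $\norm U\norm V\le M$. Then
$PZ\simeq_K Z$, where $K$ is an increasing function of $L$ and $M$ alone.
\end{theorem}

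\subsection{Primary factorisation property}

\begin{definition}
An operator $T\in\Bop(X)$ is \emph{$C$-good} if there are $U,V\in\Bop(X)$ with
$\norm U\norm V\le C$ such that $UTV=\Id$ or $U(\Id-T)V=\Id$. It is
\emph{good} if it is $C$-good for some $C$. The space $X$ has the \emph{PFP}
if all its operators are good, the \emph{$C$-PFP} if they are all $C$-good,
and the \emph{UPFP} if it has the $C$-PFP for some $C$.
\end{definition}

By a \emph{compression} of $T\in\Bop(X)$ we mean an operator $ATB$, where
$A,B\in\Bop(X)$ are contractions with $AB=\Id$.

\begin{lemma}\label{lem:compression}
An operator with a $C$-good compression is $C$-good.
\end{lemma}

\begin{proof}
Since $\Id-ATB=A(\Id-T)B$, it suffices to replace $U,V$ by $UA,BV$.
\end{proof}

\section{Uncountable direct sums}\label{sec:sums}

\subsection{Overview and main results}

Fix an uncountable set $\Gamma$ of cardinality $\kappa$, and a Banach space $E$
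with a normalised symmetric basis $(e_\gamma)_{\gamma\in\Gamma}$. As in
\cite{AK}, we give $E$ a symmetric norm, so that the basis is
$1$-unconditional and its permutations induce isometries. The space
$E(\Gamma,X)$ consists of the families $(x_\gamma)_{\gamma\in\Gamma}$ in $X$
for which $\sum_\gamma\norm{x_\gamma}e_\gamma$ converges, and is normed by the
norm of this sum. We write $E\not\sim\ell_1$ if the basis is not equivalent to
the unit vector basis of $\ell_1(\Gamma)$.

The following are Theorems~4.1 and~4.3 of \cite{AK}. The second also includes,
as case (iv), the variant in \cite[Remark~4.5]{AK}.

\begin{theorem}[Primariness]\label{thm:A}
Suppose that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mathcal E=\ell_1$, the space $Y$ is WCG and $\kappa>\omega_1$; or
\item $\mathcal E=c_0$ or $\mathcal E=\ell_p$ with $1<p<\infty$, and $Y$ is
separable.
\end{enumerate}
If $\mathcal E(\N,Y)$ is uniformly primary, then so is $\mathcal E(\Gamma,Y)$.
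If $\mathcal E(\N,Y)$ is primary and $\cf(\kappa)>\omega$, then
$\mathcal E(\Gamma,Y)$ is primary.
\end{theorem}

\begin{theorem}[Factorisation]\label{thm:B}
Suppose that $E$, $X$ and $\kappa$ satisfy one of these conditions:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $E=\ell_1(\Gamma)$, the space $X$ is WCG and $\kappa>\omega_1$;
\item $E\not\sim\ell_1$ and $X$ is separable;
\item $E\not\sim\ell_1$, the dual $X^*$ has a countable total subset and
$\kappa>\omega_1$;
\item every operator $X\to E$ has separable range and $\kappa>\omega_1$.
\end{enumerate}
If $X$ has the $C$-PFP, then so does $E(\Gamma,X)$. If $X$ has the PFP and
$\cf(\kappa)>\omega$, then $E(\Gamma,X)$ has the PFP.
\end{theorem}

\subsection{The graph of an operator and a support lemma}

Put $Z=E(\Gamma,X)$. Let $\iota_\gamma\colon X\to Z$ and
$\pi_\gamma\colon Z\to X$ be the coordinate maps, let $R_\Delta$ be the
contractive projection onto the coordinates in $\Delta\subseteq\Gamma$, and
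write $R_\gamma=R_{\{\gamma\}}$. Three facts follow at once from the definition
of $Z$.
\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} Each $z\in Z$ is the unconditional sum
$\sum_\gamma R_\gamma z$, and so has countable support.
\item\label{Z2} A bijection from $\Gamma$ onto $H\subseteq\Gamma$ induces an
isometry from $Z$ onto $R_HZ$.
\item\label{Z3} A bounded family $(T_\gamma)$ in $\Bop(X)$ defines a
\emph{diagonal} operator
$\diag(T_\gamma)\colon(x_\gamma)\mapsto(T_\gamma x_\gamma)$ on $Z$, of norm
$\sup_\gamma\norm{T_\gamma}$.
\end{enumerate}

Given $T\in\Bop(Z)$, we make $\Gamma$ into a directed graph by declaring that
\[
\gamma\to\delta\quad\Longleftrightarrow\quad R_\delta TR_\gamma\ne0 .
\]
We call $T$ \emph{out-countable} if only countably many arrows leave each
point, and \emph{in-countable} if only countably many enter each point. The
next lemma condenses \cite[4.12--4.18]{AK}.

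\begin{lemma}[Countable degrees]\label{lem:support}
Let $T\in\Bop(Z)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If every operator $X\to E$ has separable range, then $T$ is
out-countable. This applies if $X$ is separable, or if $X$ is WCG and
$E=\ell_1(\Gamma)$.
\item If $E\not\sim\ell_1$ and $X^*$ has a countable total subset (as it does
when $X$ is separable), then $T$ is in-countable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $\gamma$. Choose norm-one functionals $f_\delta\in X^*$ such that
$f_\delta\pi_\delta T\iota_\gamma\ne0$ whenever $\gamma\to\delta$. By
unconditionality, $Sx=\sum_\delta f_\delta(\pi_\delta T\iota_\gamma x)e_\delta$
defines an operator $X\to E$. Its range is separable, hence supported on a
countable set, and this set contains every $\delta$ with $\gamma\to\delta$.
For the last assertion, recall that weakly compact subsets of $\ell_1(\Gamma)$
are norm compact by the Schur property, and so have separable closed span.

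(b) Suppose that uncountably many arrows enter $\delta$. Then there are $f$ in
the total set, $\varepsilon>0$ and an infinite set $\Delta\subseteq\Gamma$ such
that $\varphi=f\pi_\delta T$ satisfies $\norm{\varphi\iota_\gamma}>\varepsilon$
for $\gamma\in\Delta$. Choose unit vectors $x_\gamma$ with
$\varphi(\iota_\gamma x_\gamma)>\varepsilon$. For finitely supported scalars
$(a_\gamma)_{\gamma\in\Delta}$,
\[
\varepsilon\sum\abs{a_\gamma}
\le\varphi\Bigl(\sum\abs{a_\gamma}\iota_\gamma x_\gamma\Bigr)
\le\norm\varphi\,\Bigl\|\sum a_\gamma e_\gamma\Bigr\|.
\]
By symmetry, this lower $\ell_1$-estimate holds on every finite subset of
$\Gamma$, contrary to $E\not\sim\ell_1$.
\end{proof}

\subsection{A combinatorial reduction to diagonal operators}

Let $F$ assign a subset of $\Gamma$ to each point of $\Gamma$. A set $H$ is
\emph{free} if $\delta\notin F(\gamma)$ for all distinct $\gamma,\delta\in H$.
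The following statement is the countable-valued case of Hajnal's theorem
\cite{Hajnal}.

\begin{lemma}[Free sets]\label{lem:free}
If $\kappa>\omega_1$ and every $F(\gamma)$ is countable, then there is a free
set of cardinality $\kappa$.
\end{lemma}

\begin{proof}
Split $\Gamma$ into $\kappa$ \emph{rows}, each of cardinality $\omega_2$, and
call a set \emph{thin} if it meets each row at most once. Using Zorn's lemma,
choose successively, for $\xi<\omega_2$, a maximal thin free subset $H_\xi$ of
$\Gamma\setminus\bigcup_{\eta<\xi}H_\eta$. Suppose that $\abs{H_\xi}<\kappa$
for all $\xi$.

Well-order the indices $\xi$ by the size of $H_\xi$, breaking ties by the usual
order. Let $I$ consist of the first $\omega_1$ indices, and let $\zeta$ be the
next one. Then
\[
S=\bigcup_{\xi\in I}\ \bigcup_{\delta\in H_\xi}
\bigl(\{\delta\}\cup F(\delta)\bigr)
\]
has cardinality at most $\omega_1\cdot\abs{H_\zeta}<\kappa$, so some row misses
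$S$. Take $\theta<\omega_2$ greater than all the ordinals in $I$. The sets
$H_\eta$ with $\eta<\theta$ cover at most $\omega_1$ points of this row, so the
row has a point $\gamma$ belonging to none of them.

Let $\xi\in I$. The set $H_\xi\cup\{\gamma\}$ is thin and misses
$\bigcup_{\eta<\xi}H_\eta$, so by maximality it is not free. Since
$\gamma\notin S$, this forces $F(\gamma)\cap H_\xi\ne\varnothing$. Thus the
countable set $F(\gamma)$ meets $\omega_1$ pairwise disjoint sets, a
contradiction.
\end{proof}

\begin{remark}
Successive maximal free sets are the classical device for regular $\kappa$; see
\cite[\S44]{EHMR} for the theorem and its history. Splitting a set into rows
and selecting transversals is familiar from Kupka's proof of Rosenthal's lemma
\cite{Kupka}. We know of no reference for the combination above. Thinness
prevents the sets $H_\xi$ from exhausting $\Gamma$, which is what could
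otherwise happen for singular $\kappa$. With $\lambda,\lambda^+$ in place of
$\omega_1,\omega_2$, the same proof gives Hajnal's theorem for
$\abs{F(\gamma)}<\lambda$, where $\omega\le\lambda<\kappa$.
\end{remark}

We now obtain the diagonalisation on which both theorems rest.

\begin{proposition}[Exact diagonalisation]\label{prop:diag}
Suppose that $T\in\Bop(Z)$ is both out-countable and in-countable, or that it
has one of these properties and $\kappa>\omega_1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some compression of $T$ is diagonal.
\item Suppose further that $T$ is a projection, $Z=\mathcal E(\Gamma,X)$ and
$X=\mathcal E(\N,Y)$, where $\mathcal E$ is $c_0$ or $\ell_p$ with
$1\le p<\infty$. Then some compression of $T$ is a diagonal projection.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\gamma\rightsquigarrow\delta$ if a finite directed path, possibly of
length zero, leads from $\gamma$ to $\delta$. We claim that there is
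$H\subseteq\Gamma$ with $\abs H=\kappa$ such that
\begin{equation}\label{eq:antichain}
\gamma,\gamma'\in H,\quad\gamma\rightsquigarrow\gamma'
\qquad\Longrightarrow\qquad\gamma=\gamma'.
\end{equation}
If $T$ has both properties, the components of the underlying undirected graph
are countable. There are thus $\kappa$ of them, and we take one point from
each. Otherwise apply Lemma~\ref{lem:free} to
$F(\gamma)=\{\delta:\gamma\rightsquigarrow\delta\}$ if $T$ is out-countable,
and to $F(\gamma)=\{\delta:\delta\rightsquigarrow\gamma\}$ if $T$ is
in-countable. This proves the claim.

(a) Let $B\colon Z\to R_HZ$ be an isometry as in \ref{Z2}, and put
$A=B^{-1}R_H$. No arrow joins distinct points of $H$, so $ATB$ is diagonal by
\ref{Z1}.

(b) Enlarge each $\gamma\in H$ to its strongly connected component
\[
\Gamma_\gamma=\{\delta:\gamma\rightsquigarrow\delta\rightsquigarrow\gamma\},
\qquad\text{and put}\qquad
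\Delta=\bigcup_{\gamma\in H}\Gamma_\gamma .
\]
The sets $\Gamma_\gamma$ are non-empty and countable. By \eqref{eq:antichain}
they are disjoint, and no arrow joins two of them. Each block
$R_{\Gamma_\gamma}Z=\mathcal E(\Gamma_\gamma\times\N,Y)$ is isometric to $X$.
Hence there is an isometry $B$ from $Z$ onto $R_\Delta Z$ carrying the
coordinate copies of $X$ onto these blocks. With $A=B^{-1}R_\Delta$, the
compression $ATB=B^{-1}(R_\Delta TR_\Delta)B$ is again diagonal.

If $R_\Delta TR_\delta TR_\Delta\ne0$, then some arrow leads from $\Delta$ to
$\delta$ and some arrow leads from $\delta$ into $\Delta$. Thus
$\gamma\rightsquigarrow\delta\rightsquigarrow\gamma'$ for some
$\gamma,\gamma'\in H$. By \eqref{eq:antichain}, $\gamma=\gamma'$, and so
$\delta\in\Delta$. Summing over $\delta$ by \ref{Z1}, we obtain
\[
R_\Delta TR_\Delta=R_\Delta T^2R_\Delta=R_\Delta TR_\Delta TR_\Delta .
\]
Hence $R_\Delta TR_\Delta$, and with it $ATB$, is a projection.
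\end{proof}

\begin{remark}
For a finite matrix, the strongly connected components give the diagonal blocks
of the Frobenius normal form. The last computation is an instance of the
multiplicativity of compressions to semi-invariant subspaces; compare Sarason
\cite{Sarason}.
\end{remark}

Diagonal operators are handled by the pigeonhole argument of \cite{AK}.

\begin{lemma}[Diagonal operators]\label{lem:glue}
Let $D=\diag(T_\gamma)\in\Bop(Z)$. If $T_\gamma$ is $C$-good for $\kappa$ many
$\gamma$, then $D$ is $C$-good. If every $T_\gamma$ is good and
$\cf(\kappa)>\omega$, then $D$ is good.
\end{lemma}

\begin{proof}
In the first case, after replacing $D$ by $\Id-D$ if necessary, there is a set
$H$ of cardinality $\kappa$ such that $U_\gamma T_\gamma V_\gamma=\Id$ for
$\gamma\in H$, with $\norm{U_\gamma}\le C$ and $\norm{V_\gamma}\le1$. By
\ref{Z2} and Lemma~\ref{lem:compression}, we may assume that $H=\Gamma$. Then
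$\diag(U_\gamma)\,D\,\diag(V_\gamma)=\Id$, and \ref{Z3} gives the bound. In the
second case, one of the countably many sets
$\{\gamma:T_\gamma\text{ is $n$-good}\}$, $n\in\N$, has cardinality $\kappa$,
so the first case applies.
\end{proof}

\subsection{Proofs of the transfer theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $X=\mathcal E(\N,Y)$ and $Z=\mathcal E(\Gamma,X)$. Reindexing shows that
$Z$ is isometric both to $\mathcal E(\Gamma,Y)$ and to $\mathcal E(\N,Z)$. In
case (ii), $X$ is separable. In case (i), $X$ is WCG: if a weakly compact set
$K$ generates $Y$, and $K_n$ is its copy in the $n$th coordinate, then the
weakly compact set $\{0\}\cup\bigcup_n n^{-1}K_n$ generates $X$.

Let $P$ be a projection on $Z$ with $\norm P\le t$, where $t\ge1$. By
Lemma~\ref{lem:support} and Proposition~\ref{prop:diag}(b), $P$ has a
compression $\diag(Q_\gamma)$ in which each $Q_\gamma$ is a projection of norm
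at most $t$. Fix $\gamma$. As $X$ is primary, there are
$Q\in\{Q_\gamma,\Id-Q_\gamma\}$ and an isomorphism $S\colon X\to QX$. The
identity $(S^{-1}Q)QS=\Id$ shows that $Q_\gamma$ is good. In the uniform case
it shows that $Q_\gamma$ is $M$-good for $M=(1+t)C(t)$, with $C$ as in
Definition~\ref{def:unif}.

By Lemmas~\ref{lem:glue} and~\ref{lem:compression}, $P$ is good, and $M$-good
in the uniform case. Theorem~\ref{thm:pel}, applied to $P$ or $\Id-P$ with
$L=1+t$, gives $PZ\simeq Z$ or $(\Id-P)Z\simeq Z$. In the uniform case, the
isomorphism constant is bounded by an increasing function of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In each of the four cases, Lemma~\ref{lem:support} and
Proposition~\ref{prop:diag}(a) show that every operator on $E(\Gamma,X)$ has a
diagonal compression. Apply Lemmas~\ref{lem:glue} and~\ref{lem:compression}.
\end{proof}

\section{The UPFP in \texorpdfstring{$\Bop(\ell_p)$}{B(lp)}}\label{sec:Blp}

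Fix $1<p<\infty$, let $q$ be the conjugate exponent, and put
\[
W=\Bop(\ell_p),\qquad X_n=\Bop(\ell_p^n),\qquad
\mathcal M_p=\Bigl(\bigoplus_{n\in\N}X_n\Bigr)_{\ell_\infty}.
\]
Building on Blower's work for $p=2$ \cite{Blower}, Acuaviva and Kania
\cite[Theorems~5.14 and~5.15]{AK} show that $\mathcal M_p$ has the $8$-PFP.
They deduce the UPFP of $W$ from the isomorphism $W\simeq\mathcal M_p$ of Arias
and Farmer \cite{AF}. We keep Blower's off-diagonal blocks, but choose them
directly in $W$.

\begin{theorem}\label{thm:Blp}
For each $T\in\Bop(W)$ there is a scalar $c$ such that, for every
$\varepsilon>0$, some compression $S$ of $T$ satisfies
$\norm{S-c\,\Id}\le\varepsilon$. Consequently, $\Bop(\ell_p)$ has the $C$-PFP
for every $C>2$.
\end{theorem}

The operator $T=\frac12\Id$ shows that no constant below $2$ is possible.

\subsection{Block maps}

Write $w_{kl}$ for the entries of $w\in W$, and $e_{ij}$ for the matrix units.
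The rows of $w$ lie in $\ell_q$, and for fixed $i$ the sequence $(e_{ij})_j$ is
isometrically equivalent to the unit vector basis of $\ell_q$. Hence
\begin{equation}\label{eq:null}
w_{kl}\to0\quad(l\to\infty),
\qquad\qquad
e_{ij}\to0\ \text{weakly}\quad(j\to\infty).
\end{equation}
For $s=(i_1<\dots<i_n<j_1<\dots<j_n)$, define contractions
$J_s\colon X_n\to W$ and $K_s\colon W\to X_n$ by
\[
J_sa=\sum_{u,v\le n}a_{uv}e_{i_uj_v},
\qquad
K_sw=(w_{i_uj_v})_{u,v\le n}.
\]
Fix a free ultrafilter on $\N$, and let $\lim_s$ denote the iterated limit
$\lim_{i_1}\cdots\lim_{i_n}\lim_{j_1}\cdots\lim_{j_n}$ along it. For bounded
families in finite-dimensional spaces, this limit exists and commutes with
continuous maps, in particular with norms.

\begin{lemma}\label{lem:limits}
Let $T\in\Bop(W)$. There is a scalar $c$, independent of $n$, such that
$\lim_sK_sTJ_s=c\,\Id_{X_n}$. Moreover, $\lim_sK_sS_1=0$ and $\lim_sS_2J_s=0$
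for all operators $S_1\colon G\to W$ and $S_2\colon W\to G$ with $G$
finite-dimensional.
\end{lemma}

\begin{proof}
The second assertion follows entrywise from \eqref{eq:null}. The coefficients
of $K_sTJ_s$ are the numbers $(Te_{ij})_{kl}$, where $i,k$ are among the
variables $i_u$ and $j,l$ are among the variables $j_v$. If $j$ and $l$ are
different variables, the larger one passes to the limit while the other three
indices are fixed, and \eqref{eq:null} gives the limit $0$.

It remains to consider $a_{ki}=\lim_j(Te_{ij})_{kj}$. The matrices supported on
the $j$th column form a $1$-complemented isometric copy of $\ell_p$. Thus, for
each $j$, the matrix $((Te_{ij})_{kj})_{k,i}$ has norm at most $\norm T$ on
$\ell_p$. This bound passes to $(a_{ki})$, whose rows and columns therefore
tend to zero. So the iterated limit is $0$ if $i$ and $k$ are different
variables, and it is $c=\lim_ia_{ii}$ otherwise.
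\end{proof}

\subsection{Reduction to a scalar}

\begin{proof}[Proof of Theorem~\ref{thm:Blp}]
Take $c$ from Lemma~\ref{lem:limits}. Choose successively tuples $s_n$ of
length $2n$, each to the right of its predecessors, so that $J_n=J_{s_n}$ and
$K_n=K_{s_n}$ satisfy
\begin{equation}\label{eq:hump}
\norm{K_nTJ_n-c\,\Id}\le\varepsilon2^{-n},
\qquad
\norm{K_mTJ_n}\le\varepsilon2^{-n}\quad(m\ne n).
\end{equation}
Each step imposes finitely many conditions, and the lemma allows us to meet
them simultaneously. The blocks occupy disjoint rows and disjoint columns.
Hence the strongly convergent sum $Jx=\sum_nJ_nx_n$ defines a contraction
$J\colon\mathcal M_p\to W$ with $K_mJx=x_m$.

Next we use Lindenstrauss' argument with almost disjoint sets
\cite{Lindenstrauss}. By \eqref{eq:hump},
\[
\Lambda_mx=K_mTJx-\sum_nK_mTJ_nx_n
\]
defines an operator $\mathcal M_p\to X_m$ that vanishes on finitely supported
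sequences. Let $f\in\mathcal M_p^*$ be one of its matrix entries, and let
$\mathcal A$ be an uncountable family of infinite subsets of $\N$ with pairwise
finite intersections. Suppose that $x^1,\dots,x^r$ lie in the unit ball and are
supported on distinct members of $\mathcal A$. Deleting finitely many
coordinates makes their supports disjoint without changing the values
$f(x^u)$, so $\sum_u\abs{f(x^u)}\le\norm f$. Thus, for all but countably many
$N\in\mathcal A$, the functional $f$ vanishes on every sequence supported on
$N$. As $m$ varies there are only countably many such $f$, so one $N$ serves
for them all. By \eqref{eq:hump},
\begin{equation}\label{eq:scalar}
\norm{K_mTJx-cx_m}\le\varepsilon\norm x
\qquad(m\in\N,\ x\text{ supported on }N).
\end{equation}

Let $w^{(n)}\in X_n$ be the upper left corner of $w\in W$, and put
\[
Bw=\sum_{n\in N}J_nw^{(n)},
\qquad
Aw=\lim_mK_mw,
\]
where the limit is taken entrywise along a free ultrafilter containing $N$.
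Entrywise limits preserve bounds on the operator norm, since that norm is the
supremum of the norms of the finite corners. Hence $A$ and $B$ are contractions
on $W$. For $m\in N$ we have $K_mBw=w^{(m)}$ and, by \eqref{eq:scalar},
$\norm{K_mTBw-cw^{(m)}}\le\varepsilon\norm w$. Passing to the limit gives
$AB=\Id$ and $\norm{ATB-c\,\Id}\le\varepsilon$.

Finally, $\max\{\abs c,\abs{1-c}\}\ge\frac12$. For $\varepsilon<\frac12$, one
of $ATB$ and $\Id-ATB$ therefore has an inverse of norm at most
$(\frac12-\varepsilon)^{-1}$, and Lemma~\ref{lem:compression} completes the
proof.
\end{proof}

\section{Open Problems}

Lemma~\ref{lem:free} fails for $\kappa=\omega_1$, as the map
$F(\alpha)=\{\beta:\beta<\alpha\}$ shows. For this reason
Theorem~\ref{thm:A} gives the primariness of
$C[0,1]^*\simeq\ell_1(2^{\aleph_0},L_1[0,1])$ only when the Continuum
Hypothesis fails \cite[Corollary~4.7]{AK}. Acuaviva \cite{Acuaviva} removed
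this assumption for the summand $L_1[0,1]$. Our argument does not decide the
general case.

\begin{question}
Do Theorems~\ref{thm:A}(i) and~\ref{thm:B}(i) remain true for
$\kappa=\omega_1$?
\end{question}

\appendix

\section{The decomposition method with constants}\label{app}

For completeness we recall the classical argument. Explicit constants are
computed in \cite[Appendix~A]{AK}.

\begin{proof}[Proof of Theorem~\ref{thm:pel}]
Let $\mathcal E$ be $c_0$ or $\ell_p$, as appropriate, and give finite direct
sums the corresponding norm. Write $\cong$ for an isometry, and $\approx$ for
an isomorphism whose constant is bounded by an increasing function of $L$ and
$M$.

Put $Y=PZ$ and $F=\ker P$, so that $Z\approx Y\oplus F$. The operator $PVU|_Y$
is a projection of norm at most $LM$ from $Y$ onto $PVZ$, and
$PVZ\simeq_{LM}Z$. Hence $Y\approx Z\oplus G$, where $G$ is its kernel. Since
$Z\cong\mathcal E(\N,Z)$, we also have $Z\cong Z\oplus Z$. Therefore
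\[
Y\approx Z\oplus G\cong Z\oplus Z\oplus G\approx Z\oplus Y
\]
and
\[
Z\cong\mathcal E(\N,Z)\approx\mathcal E(\N,Y\oplus F)
\cong\mathcal E(\N,Y\oplus F)\oplus Y\approx Z\oplus Y .
\]
It follows that $Y\approx Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Acuaviva}
A.~Acuaviva, \emph{Preservation of primariness under $\ell_1$-, $c_0$-, and
$\ell_\infty$-sums of Banach spaces}, preprint (2026), arXiv:2606.26417.

\bibitem{AK}
A.~Acuaviva and T.~Kania, \emph{Primariness and the primary factorisation
property}, preprint (2026), arXiv:2605.21711.

\bibitem{AF}
A.~Arias and J.~D.~Farmer, \emph{On the structure of tensor products of
$\ell_p$-spaces}, Pacific J. Math. \textbf{175} (1996), 13--37.

\bibitem{Blower}
G.~Blower, \emph{The Banach space $B(\ell^2)$ is primary}, Bull. London Math.
Soc. \textbf{22} (1990), 176--182.

\bibitem{EHMR}
P.~Erd\H{o}s, A.~Hajnal, A.~M\'at\'e and R.~Rado, \emph{Combinatorial Set
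Theory: Partition Relations for Cardinals}, North-Holland, Amsterdam, 1984.

\bibitem{Hajnal}
A.~Hajnal, \emph{Proof of a conjecture of S.~Ruziewicz}, Fund. Math.
\textbf{50} (1961), 123--128.

\bibitem{Kupka}
J.~Kupka, \emph{A short proof and generalization of a measure theoretic
disjointization lemma}, Proc. Amer. Math. Soc. \textbf{45} (1974), 70--72.

\bibitem{Lindenstrauss}
J.~Lindenstrauss, \emph{On complemented subspaces of $m$}, Israel J. Math.
\textbf{5} (1967), 153--156.

\bibitem{Pelczynski}
A.~Pe{\l}czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math.
\textbf{19} (1960), 209--228.

\bibitem{Sarason}
D.~Sarason, \emph{On spectral sets having connected complement}, Acta Sci.
Math. (Szeged) \textbf{26} (1965), 289--299.

\end{thebibliography}

\end{document}
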